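\documentclass[preprint,amsmath,amssymb,pre]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\supT}{\mathrm{T}}

\begin{document}

\title{Validity and limits of the angle test for hyperbolic chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angles between covariant Lyapunov vectors are widely used to decide whether a chaotic attractor is hyperbolic. Uniform hyperbolicity keeps the expanding and contracting directions apart, but the numerical test relies on the converse statement. We prove this converse, in every dimension, for $C^2$ maps that uniformly contract two-dimensional areas on the support of an ergodic Sinai--Ruelle--Bowen (SRB) measure. The angle is bounded away from zero along a typical trajectory if and only if the support is a uniformly hyperbolic attractor. No genericity, robustness, or information about periodic orbits is assumed. For $C^{1+\alpha}$ maps the test is equivalent to a dominated splitting. Examples show that neither the area contraction nor the smoothness can be dropped. As an application, every SRB measure of every dissipative H\'enon map has arbitrarily small angles.
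\end{abstract}

\maketitle

\section*{Introduction}

Uniformly hyperbolic attractors are structurally stable and have well understood statistics, so it is important to recognize them in concrete models. The definition involves uniform growth estimates along all orbits of the attractor, whereas a simulation follows one typical orbit. A common substitute is to record the angle between the expanding and contracting subspaces along this orbit and to check that its histogram stays away from zero~\cite{Lai93,Anish00}.

The algorithms for covariant Lyapunov vectors~\cite{Wolfe07,Ginelli07} made this practical in high dimension. Kuptsov and Parlitz~\cite{KP12} found an LU formulation of the computation and introduced adjoint covariant vectors. They also showed that the angle can be read from the matrix $P$ of scalar products of forward and backward Lyapunov vectors. They proposed to conclude hyperbolicity whenever the relevant minor of $P$ stays away from zero. The test was developed in Ref.~\cite{Kup12} and extended to delay systems and pseudohyperbolic attractors~\cite{KK16,KK18}.

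The step from bounded angles to hyperbolicity was not proved in these works. It cannot follow from linear algebra alone. Bochi and Lessa~\cite{BL25} showed that the distribution of angles of a measurable cocycle can be prescribed independently of its exponents. It is also known that nonzero angles can coexist with a varying number of unstable directions~\cite{Kup13}.

The closest rigorous results start from more information than the test supplies. Pujals and Sambarino~\cite{PS00,PS09} obtain a dominated splitting when no $C^1$-small perturbation of the map creates a tangency. They then deduce hyperbolicity for $C^2$ maps under conditions on periodic orbits and invariant circles. On surfaces, Pujals and Rodriguez Hertz~\cite{PRH07} and Crovisier and Pujals~\cite{CP26} characterize domination by the absence of critical points. This is a condition on growth rates at every point of the set. For complex H\'enon maps, Bedford and Dujardin~\cite{BD20} deduce hyperbolicity from a uniform size of the invariant manifolds of saddles. We know of no earlier theorem that derives hyperbolicity from the angles along a typical orbit of one fixed map.

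In this paper we prove such a theorem for SRB measures of area-contracting maps in any dimension. The main difficulty is that the expanding and contracting directions could exchange roles for a long time while remaining transverse. We exclude this in three steps. First, the covariant and adjoint vectors of two nearby trajectories have an almost conserved overlap, which prevents unstable curves from folding. Second, the area between two neighboring unstable curves decays, so curves that cannot fold cannot separate. Third, an orbit that contracts the unstable direction would then impose this contraction on a typical orbit. The use of area contraction to constrain invariant curves is familiar from planar dynamics~\cite{CP18}. Our final step, which excludes neutral orbits, uses the divergence of sojourn times exploited by Hu and Young~\cite{HY95}.

Section~\ref{sec:test} gives the definitions and the theorem. In Sec.~\ref{sec:overlap} we control the shape of unstable curves, and in Sec.~\ref{sec:neighbors} we compare neighboring curves. The proof is completed in Sec.~\ref{sec:hyp}. Section~\ref{sec:examples} contains two counterexamples and the application to the H\'enon map, and Sec.~\ref{sec:concl} discusses the scope of the result.

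\section{Lyapunov vectors and the angle test}\label{sec:test}

\subsection{Basic definitions}

The phase space $M$ is $\mathbb R^m$, $m\ge2$, with some coordinates possibly periodic. Let $f$ be a diffeomorphism of an open subset of $M$ onto its image, for example a stroboscopic or Poincar\'e map. We assume that $Df$ is locally $\alpha$-H\"older, $0<\alpha\le1$. Thus $\alpha=1$ includes all $C^2$ maps. Let $\mu$ be an ergodic invariant probability measure with compact support $\Lambda$ and Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_m$. We make two assumptions.

\begin{itemize}
\item[(S)] The measure $\mu$ is SRB: $\lambda_1>0$, and its conditional measures on unstable manifolds are absolutely continuous.
\item[(D)] Areas are uniformly contracted on $\Lambda$: there are $C_0,\kappa>0$ such that
\[
\|{\wedge^2}Df^n(x)\|\le C_0e^{-\kappa n}\qquad(x\in\Lambda,\ n\ge0).
\]
\end{itemize}

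The norm in (D) is the product of the two largest singular values of the propagator. In the plane, (D) holds whenever $|\det Df|<1$ on $\Lambda$. In any dimension, (D) gives $\lambda_1+\lambda_2<0$ for every ergodic measure on $\Lambda$. In particular, $\mu$ has one positive exponent and $m-1$ negative ones.

Let $E(x)$ be the unstable Oseledec line and $F(x)$ the stable Oseledec hyperplane. The first backward Lyapunov vector $\varphi_1^-$ spans $E$, and the first forward vector $\varphi_1^+$ is a unit normal to $F$. With one positive exponent, the indicator of Ref.~\cite{KP12} is the single matrix element
\begin{equation}\label{eq:P}
P_{11}=\varphi_1^+\cdot\varphi_1^-,\qquad |P_{11}|=\sin\angle(E,F).
\end{equation}
The projector onto $E$ along $F$ is
\begin{equation}\label{eq:Pi}
\Pi=\gamma\,\theta^\supT,\qquad \gamma=\varphi_1^-,\qquad \theta=\varphi_1^+/P_{11},\qquad \|\Pi\|=1/|P_{11}|.
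\end{equation}
Here $\gamma$ is the first covariant vector, and $\theta$ is its adjoint, normalized by $\theta\cdot\gamma=1$.

\subsection{What the test detects}

By ergodicity, $\inf_{n\ge0}|P_{11}(f^nx)|=\essinf_\mu|P_{11}|$ for almost every $x$. The test asks whether this number is positive.

\begin{theorem}
Under assumptions {\rm(S)} and {\rm(D)} the following are equivalent.
\begin{itemize}
\item[(i)] $\essinf_\mu|P_{11}|>0$.
\item[(ii)] There is a continuous invariant splitting $E\oplus F$ on all of $\Lambda$, with $\dim E=1$, and there are $C>0$ and $\omega\in(0,1)$ such that
\[
\|Df^n|_{F(x)}\|\le C\omega^n\min\{1,\|Df^n|_{E(x)}\|\}\qquad(x\in\Lambda,\ n\ge0).
\]
\end{itemize}
If $\alpha=1$, they are also equivalent to the following.
\begin{itemize}
\item[(iii)] $\Lambda$ is a transitive, uniformly hyperbolic attractor.
\end{itemize}
\end{theorem}

In cases (ii) and (iii) the continuous splitting coincides almost everywhere with the Oseledec splitting, so (i) follows from compactness. Sections~\ref{sec:overlap}--\ref{sec:hyp} prove the reverse implications.

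\subsection{Unstable leaves}\label{sec:leaves}

We use two standard facts of Pesin theory~\cite{BP07,LS82,LY85}.

\begin{itemize}
\item[(P1)] There is an invariant set $X\subset\Lambda$ of full measure on which $n^{-1}\ln|Df^n\gamma|\to\lambda_1$ as $n\to\pm\infty$. Each $x\in X$ has an unstable manifold $W(x)$, an injectively immersed $C^1$ line, and $fW(x)=W(fx)$. Two such manifolds are equal or disjoint, and they are tangent to $E$ at points of $X$. Backward images of their compact arcs shrink exponentially in length.
\item[(P2)] If $\psi:\Lambda\to[0,\infty]$ is Borel and $\mu$-integrable, then for almost every $x$ it is integrable with respect to length on each compact arc of $W(x)$.
\end{itemize}

Fact (P2) holds because the conditional densities of an SRB measure are positive and continuous along unstable manifolds, and the iterates of a subordinate partition exhaust these manifolds. Apply it to a function that is infinite on a null set. After reducing $X$, we may then assume that almost every point of $W(x)$ lies in $X$, for every $x\in X$. We call these curves \emph{leaves}. They are contained in $\Lambda$.

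By Fatou's lemma, the lengths of the forward images of any arc of a leaf tend to infinity. Hence, if $\ell(x)$ is the length of the shorter half of $W(x)\setminus\{x\}$, then $\ell(f^nx)\to\infty$. Poincar\'e recurrence gives $\ell=\infty$ almost everywhere. We discard the other leaves.

Below, $|y-z|$ is the distance in $M$ and $d(y,z)$ is the distance along a leaf. We write $|I|$ for the length of an arc, and $W_t(y)=\{z:d(y,z)\le t\}$.

\section{Tangent dynamics with bounded angles}\label{sec:overlap}

\subsection{The space of projectors}

Until the end of Sec.~\ref{sec:hyp} we assume (i). We may then suppose that $\|\Pi\|\le H$ everywhere on $X$, with $H\ge1$. We do not yet know that $\Pi(x)$ is continuous. We therefore work on the compact set
\[
K=\overline{\{(x,\Pi(x)):x\in X\}}\subset\Lambda\times\mathbb R^{m\times m}.
\]
Each $\xi\in K$ has the form $(x,\gamma\theta^\supT)$ with $|\gamma|=1$, $\theta\cdot\gamma=1$ and $|\theta|\le H$.

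Fix the constants
\begin{equation}\label{eq:const}
q=2H^2,\qquad Q=16q^4,\qquad s=\frac1{8Q},\qquad \rho=s^2,\qquad \beta=s^6 .
\end{equation}
They depend only on $H$. Choose $N_0\ge1$ with $HC_0e^{-\kappa N_0}\le\beta$, and put $g=f^{N_0}$. This map lifts to the homeomorphism
\[
\hat g(x,\Pi)=\bigl(gx,\;Dg(x)\,\Pi\,Dg(x)^{-1}\bigr)
\]
of $K$. Define the stretch factor and its accumulated logarithm by
\[
J(\xi)=|Dg(x)\gamma|,\qquad a_n(\xi)=\sum_{j=0}^{n-1}\ln J(\hat g^j\xi).
\]
For $v\in\ker\Pi$, the sine of the angle between $Dg\,v$ and $Dg\,\gamma$ is at least $1/H$. Hence (D) gives
\begin{equation}\label{eq:diss}
\|Dg(x)|_{\ker\Pi}\|\le\beta/J(\xi).
\end{equation}
Let $L\ge1$ bound $\|Dg^{\pm1}\|$ near $\Lambda$, so that $1/L\le J\le L$. The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $g$ and $H$.

A \emph{lift} of a point $y$ of a leaf $W$ is a limit of pairs $(y_i,\Pi(y_i))$, where $y_i\in W\cap X$ tend to $y$ along $W$. Every point of a leaf has a lift, and $\hat g^{\pm1}$ map lifts to lifts. The vector $\gamma$ of a lift is tangent to $W$. Thus $J(y)$ and $a_n(y)$ do not depend on the lift and are continuous along leaves.

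\subsection{Overlap of covariant and adjoint vectors of two trajectories}

For $\xi=(x,\Pi)$ and $\xi'=(x',\Pi')$ in $K$, define the overlap
\begin{equation}\label{eq:T}
T(\xi,\xi')=\tr(\Pi\Pi')=(\theta\cdot\gamma')(\theta'\cdot\gamma).
\end{equation}
A trace is unchanged when both projectors are conjugated by the same matrix. Since the projectors are bounded, the overlap is therefore almost conserved along nearby trajectories. Write $T_j=T(\hat g^j\xi,\hat g^j\xi')$ and $d_j=|g^jx-g^jx'|$.

\begin{lemma}\label{lem:overlap}
For all $\xi,\xi'\in K$,
\begin{align}
|T_{j+1}-T_j|&\le Cd_j^\alpha,\label{eq:Tstep}\\
|T_0-1|&\le\frac{q\beta}{J(\xi)J(\xi')}+Cd_0^\alpha.\label{eq:Tone}
\end{align}
There is also $\eta>0$ such that
\begin{equation}\label{eq:dist}
|T_0-1|\le\tfrac14\ \text{ and }\ \sum_{j<n}d_j^\alpha\le\eta
\quad\Longrightarrow\quad |a_n(\xi')-a_n(\xi)|\le\ln(2q).
\end{equation}
\end{lemma}

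\begin{proof}
Put $A_j=Dg(g^jx)$ and $J_j=J(\hat g^j\xi)$. Choose the signs of the vectors so that $A_j\gamma_j=J_j\gamma_{j+1}$ and $A_j^\supT\theta_{j+1}=J_j\theta_j$. Use primes for the orbit of $\xi'$.

The matrix $G=A_j^{-1}A_j'$ and its inverse differ from the identity by $O(d_j^\alpha)$. Since $T_{j+1}=\tr(\Pi_jG\Pi_j'G^{-1})$, we obtain Eq.~\eqref{eq:Tstep}.

Next let $v=\gamma'-\Pi\gamma'\in\ker\Pi$, so that $|v|\le2H$. Then
\[
1-T_0=\theta'\cdot v=\theta_1'\cdot A_0'v/J_0' .
\]
By Eq.~\eqref{eq:diss}, $|A_0'v|\le2H\beta/J_0+Cd_0^\alpha$. This proves Eq.~\eqref{eq:Tone}.

Under the assumptions in Eq.~\eqref{eq:dist} with $\eta$ small, Eq.~\eqref{eq:Tstep} gives $|T_j|\ge1/2$ for $j\le n$. The numbers $t_j=\theta_j\cdot\gamma_j'$ therefore satisfy $1/(2H)\le|t_j|\le H$. Moreover,
\[
J_j't_{j+1}=\theta_{j+1}\cdot A_j'\gamma_j'=J_jt_j\,[1+O(d_j^\alpha)].
\]
Multiply these identities over $j<n$. The ratio $|t_0/t_n|$ lies in $[1/q,q]$, and the product of the brackets lies in $[1/2,2]$ if $\eta$ is small.
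\end{proof}

\subsection{Shape of the unstable leaves}

The overlap is close to one when the leaf is not strongly contracted, by Eq.~\eqref{eq:Tone}. When the leaf is strongly contracted, its points approach each other and the overlap hardly changes. Together these cover all cases.

\begin{lemma}\label{lem:shape}
There is $r>0$ such that, whenever $d(y,z)\le r$, any lifts of $y$ and $z$ satisfy
\begin{equation}\label{eq:shape}
|T-1|\le\tfrac14,\qquad \frac1{2q}\le\frac{J(z)}{J(y)}\le2q .
\end{equation}
\end{lemma}

\begin{proof}
First take $y\in X$ with the lift $(y,\Pi(y))$, and put $J_j=J(g^jy)$. Since $\lambda_1>0$, there is a first $n\ge0$ with $J_n\ge s$. Let $I$ be the largest subarc of $W_r(y)$ that contains $y$ and on which
\begin{equation}\label{eq:boot}
\frac1{4q}\le\frac{J(g^jz)}{J_j}\le4q\qquad(0\le j\le n).
\end{equation}
For $j<n$ we have $4qJ_j<4qs\le1/2$. Hence $d_j\le2^{-j}r$ for $z\in I$ and $j\le n$.

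Apply Eq.~\eqref{eq:Tone} at time $n$, and then Eq.~\eqref{eq:Tstep} backward in time. For any lift of $z\in I$ and all $j\le n$ we get
\[
|T_j-1|\le4q^2\beta/s^2+Cr^\alpha\le\tfrac14,
\]
provided $r$ is small. The choice of $r$ does not depend on $y$ or $n$.

The one-step case of Eq.~\eqref{eq:dist} now improves the constant $4q$ in Eq.~\eqref{eq:boot} to $2q$. Thus $I$ is both open and closed in $W_r(y)$, and so equals it. This proves Eq.~\eqref{eq:shape} for $y\in X$. Arbitrary lifts follow by taking limits and halving $r$.
\end{proof}

We take $r$ small compared with the periods of the coordinates and with the neighborhood of $\Lambda$ used to define $L$. Let $\theta$ belong to a lift of $y$. By Eqs.~\eqref{eq:T} and \eqref{eq:shape}, the derivative of $\theta\cdot(z-y)$ with respect to arclength has modulus at least $1/(2H)$ on $W_r(y)$. It is continuous, so it has constant sign. Integration gives $|\theta\cdot(z-y)|\ge d(y,z)/(2H)$, and therefore
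\begin{equation}\label{eq:chord}
d(y,z)\le q\,|y-z|\qquad\text{whenever }d(y,z)\le r .
\end{equation}
This is the precise sense in which leaves do not fold.

A second consequence concerns a point $p\in M$ at a small distance $w=|p-y|$ from $y$. By the monotonicity just shown, there is $y^*$ on the leaf with $\theta\cdot(p-y^*)=0$ and $d(y,y^*)\le qw$. The vector $p-y^*$ lies in $\ker\Pi$ and has length at most $(1+q)w$. Equation~\eqref{eq:diss} and Taylor's formula give
\[
|gp-gy^*|\le(1+q)\beta w/J(y)+Cw^{1+\alpha}.
\]
Hence there is a uniform $w_0>0$ such that, for $w\le w_0$,
\begin{equation}\label{eq:transv}
d(y,y^*)\le qw,\qquad |gp-gy^*|\le\frac{2q\beta}{J(y)}\,w .
\end{equation}

\section{Evolution of neighboring leaves}\label{sec:neighbors}

\subsection{Matching of two leaves}

Let $I$ be a compact arc of a leaf, and let $W'$ be a leaf, possibly the same one. A \emph{matching} is a continuous map $h:I\to W'$ whose error $\|h\|=\max_I|h(y)-y|$ is at most $r/(20q)$. It need not be injective. Its \emph{gap} is
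\[
w_h(y)=\min\{|y-z|:z\in W_r(h(y))\}\le\|h\|.
\]
By Eq.~\eqref{eq:chord}, any minimizing point $y'$ satisfies
\begin{equation}\label{eq:near}
d(y',h(y))\le2q\|h\|\le r/10 .
\end{equation}
It follows that $w_h$ is locally the distance to a fixed arc, so it is $1$-Lipschitz with respect to arclength on $I$. It also follows that two matchings with $d(h(y),h'(y))\le r/2$ for all $y$ have the same gap.

\begin{lemma}\label{lem:match}
Put $B=64q^4L^3$. Let $\|h\|\le\delta$, where $0<B\delta\le\min\{|I|,r\}$.
\begin{itemize}
\item[(a)] If $y\in I$ and $y'\in W_{r/2}(h(y))$, then $1/Q\le J(y')/J(y)\le Q$.
\item[(b)] If $w_h\le t$ on $I$, where $0<t\le\delta$, there is a matching $h':I\to W'$ with the same gap, with $\|h'\|\le4qt$, and with $d(h'(y),h(y))\le5q^2\delta$ for all $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $t=16q^3L^2\delta$ and choose $z\in I$ with $d(y,z)=t$. As a point moves from $y$ to $z$, its image under $h$ stays within distance $t+2\delta\le2t$ of $h(y)$ in $M$. By continuity and Eq.~\eqref{eq:chord}, its leaf distance from $h(y)$ cannot exceed $2qt\le r/(2L)$. Also $|h(z)-h(y)|\ge t/q-2\delta\ge t/(2q)$. Thus $d(h(y),h(z))\in[t/(2q),2qt]$, and the arc between these two points lies in $W_r(y')$.

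Equations~\eqref{eq:shape} and \eqref{eq:chord} now give
\[
\frac{J(y)t}{2q^2}\le|gz-gy|\le2qJ(y)t,\qquad
\frac{J(y')t}{4q^3}\le|gh(z)-gh(y)|\le4q^2J(y')t .
\]
The two chords differ in length by at most $2L\delta=t/(8q^3L)$. Since $J\ge1/L$, this is at most half of either length. Their ratio is therefore in $[1/2,2]$, which gives (a).

(b) Divide $I$ at points $y_i$ into arcs of length at most $t$, on each of which $h$ moves by at most $r/10$ along $W'$. Let $y_i'$ be minimizing points for $y_i$. By Eq.~\eqref{eq:near}, consecutive $y_i'$ are at leaf distance less than $r$. Their distance in $M$ is at most $3t$, so their leaf distance is at most $3qt$.

Set $h'(y_i)=y_i'$ and interpolate linearly in arclength. Then $\|h'\|\le3qt+2t\le4qt$. We also have $d(h'(y),h(y))\le3qt+r/5\le r$. Equation~\eqref{eq:chord} improves this to $q(\delta+4qt)\le5q^2\delta\le r/2$. In particular, the gaps agree.
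\end{proof}

\subsection{Contraction of the area between leaves}

In one step the gap can grow only by a factor proportional to $1/J$, while the length element is multiplied by $J$. The integral of the gap therefore decays. Since the gap is Lipschitz, its maximum decays too, unless the whole arc collapses very quickly.

\begin{lemma}\label{lem:area}
Given $R,c,\delta>0$, there is $\delta'>0$ with the following property for every $N$. Let $|I|\le2R$ and $|g^nI|\ge c\rho^n$ for $0\le n\le N$. Let $h_0:I\to W'$ be a matching with $\|h_0\|\le\delta'$. Then there are matchings $h_n:g^nI\to g^nW'$, $1\le n\le N$, such that for $y\in g^nI$,
\begin{gather}
d\bigl(gh_n(y),h_{n+1}(gy)\bigr)\le\delta\rho^n\qquad(0\le n<N),\label{eq:slide}\\
1/Q\le J(y')/J(y)\le Q\qquad\bigl(y'\in W_{r/2}(h_n(y)),\ 0\le n\le N\bigr).\label{eq:same}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,w_0]$ with $5q^2L\varepsilon\le\delta$ and $BL\varepsilon\le\min\{c\rho,r\}$. Then choose $\delta'\in(0,\varepsilon]$ with
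\begin{equation}\label{eq:dprime}
\max\{2\sqrt{2R\delta'},\;8R\delta'/c\}\le\varepsilon/(4q).
\end{equation}
We construct $h_n$ inductively so that
\begin{equation}\label{eq:ind}
\|h_n\|\le\varepsilon\rho^n,\qquad \int_{g^nI}w_{h_n}\le2R\delta'\rho^{2n},
\end{equation}
where integrals are taken with respect to length. This holds for $n=0$. By Lemma~\ref{lem:match}(a), the first inequality implies Eq.~\eqref{eq:same}.

Given $h_n$ with $n<N$, put $\tilde h=g\circ h_n\circ g^{-1}$. This is a matching with error at most $L\varepsilon\rho^n$. For $y\in g^nI$, let $y'$ be a minimizing point. Apply Eq.~\eqref{eq:transv} at $y'$ with $p=y$. The resulting point $y^*$ satisfies $d(gy^*,\tilde h(gy))\le3qL\varepsilon\rho^n\le r$. Using Eq.~\eqref{eq:same}, we obtain
\[
w_{\tilde h}(gy)\le\frac{2q\beta}{J(y')}\,w_{h_n}(y)\le\frac{2qQ\beta}{J(y)}\,w_{h_n}(y)\le\frac{\rho^2}{J(y)}\,w_{h_n}(y).
\]
A change of variables gives
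\[
\mathcal A:=\int_{g^{n+1}I}w_{\tilde h}\le\rho^2\int_{g^nI}w_{h_n}\le2R\delta'\rho^{2n+2}.
\]

A nonnegative $1$-Lipschitz function with maximum $u$ on an arc of length $\ell$ is at least $u/2$ on a subarc of length $\min\{u,\ell\}/2$. Hence
\[
\max w_{\tilde h}\le\max\Bigl\{2\sqrt{\mathcal A},\;\frac{4\mathcal A}{|g^{n+1}I|}\Bigr\}\le\frac{\varepsilon\rho^{n+1}}{4q},
\]
by Eq.~\eqref{eq:dprime}. Apply Lemma~\ref{lem:match}(b) to $\tilde h$, with $L\varepsilon\rho^n$ as the bound on its error. It yields a matching $h_{n+1}$ that satisfies Eq.~\eqref{eq:ind} and is within leaf distance $5q^2L\varepsilon\rho^n\le\delta\rho^n$ of $\tilde h$. This is Eq.~\eqref{eq:slide}.
\end{proof}

\subsection{Tracking of limit trajectories}

We now transfer the behavior of an arbitrary orbit in $K$ to an actual leaf. Fix $\xi\in K$, and write $J_n=J(\hat g^n\xi)$ and $a_n=a_n(\xi)$. A \emph{$\delta$-track of length $N$ over $\xi$} is a sequence of points $p_0,\dots,p_N$, with $p_n$ on the $n$th image of the leaf of $p_0$, such that
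\begin{equation}\label{eq:track}
d(gp_n,p_{n+1})\le\delta\rho^n\quad(n<N),\qquad
\frac1{2Q}\le\frac{J(z)}{J_n}\le2Q\quad\bigl(z\in W_{r/2}(p_n),\ n\le N\bigr).
\end{equation}

\begin{lemma}\label{lem:exist}
Let $y_l$ be points of leaves with lifts converging to $\xi$, and let $R,c>0$. Suppose that for each $n$ the inequality $|g^nW_R(y_l)|\ge c\rho^n$ holds for all large $l$. Then for every $\delta>0$, some one point $y_k$ is the starting point of $\delta$-tracks over $\xi$ of every length.
\end{lemma}

\begin{proof}
Parametrize $W_R(y_l)$ by arclength on $[-R,R]$. By the Arzel\`a--Ascoli theorem we may pass to a subsequence along which these maps converge uniformly. Take $\delta'\le r/(20q)$ from Lemma~\ref{lem:area}. Fix $k$ so that the $k$th parametrization is $\delta'$-close to all later ones.

Given $N$, choose $l\ge k$ so large that, for all $n\le N$, the length bound holds and $J(g^ny_l)/J_n\in[1/2,2]$. Match $W_R(y_l)$ to the leaf of $y_k$ by equal parameter values, and apply Lemma~\ref{lem:area}. The points $p_n=h_n(g^ny_l)$ form the required track, and $p_0=y_k$.
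\end{proof}

Call $\xi$ \emph{regular with exponent $\chi$} if $a_n/n\to\chi$. In that case
\begin{equation}\label{eq:temper}
a_n-a_i=(n-i)\chi+o(n)\quad\text{uniformly in }0\le i\le n .
\end{equation}

\begin{lemma}\label{lem:alt}
Let $\xi$ be regular with exponent $\chi$. There are $\delta,c>0$, depending only on $\xi$, such that every $\delta$-track over $\xi$ of any length $N$ satisfies the following for $n\le N$.
\begin{itemize}
\item[(a)] If $\chi>\ln s$, then $|g^nW_r(p_0)|\ge c\rho^n$.
\item[(b)] If $\chi\le\ln s$, then $d(g^np_0,p_n)\le r/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Define $v_0=1$ and $v_{n+1}=\min\{1,v_nJ_n/(4Q)\}$. Since $s/(4Q)=2\rho$, Eq.~\eqref{eq:temper} gives
\[
v_n=\min_{0\le i\le n}(4Q)^{-(n-i)}e^{a_n-a_i}\ge(2\rho)^ne^{-o(n)} .
\]
Hence $v_n\ge c_1\rho^n$ for some $c_1>0$. Put $\delta=rc_1\rho/2$.

We claim that $g^nW_r(p_0)$ contains $W_{rv_n/2}(p_n)$. This is true for $n=0$. By Eq.~\eqref{eq:track}, the image of $W_{rv_n/2}(p_n)$ contains $W_{rv_{n+1}}(gp_n)$. That arc contains $W_{rv_{n+1}/2}(p_{n+1})$, because $\delta\rho^n\le rv_{n+1}/2$. The claim follows by induction, and (a) holds with $c=rc_1$.

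(b) Put $u_n=d(g^np_0,p_n)$, so that $u_0=0$. As long as $u_n\le r/2$, Eq.~\eqref{eq:track} gives $u_{n+1}\le2QJ_nu_n+\delta\rho^n$. Since $2Qs=1/4$ and $\rho\le1/4$,
\[
u_n\le\delta\sum_{i=1}^n\rho^{i-1}(2Q)^{n-i}e^{a_n-a_i}\le\delta\,n\,4^{1-n}e^{o(n)} .
\]
The coefficient of $\delta$ is bounded in $n$. For small $\delta$ the right side never exceeds $r/2$, which closes the induction.
\end{proof}

\section{From bounded angles to hyperbolicity}\label{sec:hyp}

\subsection{Long arcs do not collapse}

To use Lemma~\ref{lem:exist} at an arbitrary point of $K$, we must verify its length hypothesis. We begin near the regular points with a large exponent.

\begin{lemma}\label{lem:open}
Let $\xi$ be regular with exponent $\chi>\ln s$. There are a neighborhood $\mathcal O(\xi)$ of $\xi$ in $K$ and $c>0$ such that $|g^nW_r(y)|\ge c\rho^n$ for all $n\ge0$, whenever $y$ has a lift in $\mathcal O(\xi)$.
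\end{lemma}

\begin{proof}
Take $\delta$ and $c$ from Lemma~\ref{lem:alt}. Suppose that there are points $y_l$, with lifts converging to $\xi$, each of which violates the inequality for some $n$. For fixed $N$ and large $l$, the orbit segment $y_l,\dots,g^Ny_l$ is itself a $\delta$-track over $\xi$, by Lemma~\ref{lem:shape}. Lemma~\ref{lem:alt}(a) therefore verifies the hypothesis of Lemma~\ref{lem:exist} with $R=r$. Hence some $y_k$ starts $\delta$-tracks of every length. By Lemma~\ref{lem:alt}(a) again, $y_k$ satisfies the inequality for all $n$, a contradiction.
\end{proof}

A very long arc that avoids these neighborhoods would produce more entropy than area contraction allows. This gives the general bound.

\begin{lemma}\label{lem:long}
There are $R,c>0$ such that $|g^nW_R(y)|\ge c\rho^n$ for every point $y$ of every leaf and all $n\ge0$.
\end{lemma}

\begin{proof}
Otherwise there are points $y_k$, $k=1,2,\dots$, with
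\begin{equation}\label{eq:collapse}
\inf_{n\ge0}\rho^{-n}|g^nW_k(y_k)|<1/k .
\end{equation}
Let $\mathcal O$ be the union of the open neighborhoods in Lemma~\ref{lem:open}. Let $K'$ be the compact invariant set of points of $K$ whose full orbits avoid $\mathcal O$.

\emph{Limits of the arcs.} Fix $j\in\mathbb Z$, and let $z_k$ lie at bounded leaf distance from $g^jy_k$. We claim that every accumulation point of lifts of the $z_k$ belongs to $K'$. Since $j$ is arbitrary, it is enough to show that such a point is not in $\mathcal O$. If it were, then for infinitely many $k$ the arc $g^jW_k(y_k)$ would contain $W_r(z_k)$, and Lemma~\ref{lem:open} would apply to $z_k$ with a fixed $c$. This gives $|g^nW_k(y_k)|\ge c\rho^{n-j}$ for $n\ge\max\{j,0\}$. For $0\le n<j$ the length is at least $2kL^{-j}$. These bounds contradict Eq.~\eqref{eq:collapse}.

We now estimate in two ways the topological pressure $\mathcal P$ of the continuous function $\ln J$ on $K'$.

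\emph{Lower bound.} Fix $n\ge1$. Put $r_1=r/L$ and $I_k=W_{r_1/2}(y_k)$. Choose a maximal set $S_k\subset g^{-n}I_k$ whose distinct points satisfy
\[
\max_{0\le j\le n}d(g^jy,g^jz)>r_1 .
\]
At time $n$ the leaf distance is at most $r_1$. At the last time when it exceeds $r_1$, it is therefore at most $r$. By Eq.~\eqref{eq:chord}, the distance in $M$ at that time exceeds $r_1/q$. Thus $S_k$ is $(n,r_1/q)$-separated, and its cardinality is bounded independently of $k$.

By maximality, $g^{-n}I_k$ is covered by the arcs $\{z:\max_{0\le j\le n}d(g^jy,g^jz)\le r_1\}$ with $y\in S_k$. Each has length at most $2r_1$, and on it $a_n(z)\le a_n(y)+n\ln(2q)$ by Lemma~\ref{lem:shape}. Therefore
\[
r_1=|I_k|\le2r_1(2q)^n\sum_{y\in S_k}e^{a_n(y)} .
\]
Lift the sets $S_k$ and let $k\to\infty$ along a subsequence. The limit is an $(n,r_1/(2q))$-separated subset of $K'$ on which $\sum e^{a_n}\ge(2q)^{-n}/2$. Since $n$ is arbitrary, $K'$ is nonempty and
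\begin{equation}\label{eq:lower}
\mathcal P\ge-\ln(2q).
\end{equation}

\emph{Upper bound.} Let $\nu$ be an ergodic measure on $K'$, and put $\chi=\int\ln J\,d\nu$. Almost every point is regular with exponent $\chi$ and lies outside $\mathcal O$, so $\chi\le\ln s$. Let $\nu_0$ be the projection of $\nu$ to $\Lambda$. By Eq.~\eqref{eq:diss}, the largest Lyapunov exponent of $\nu_0$ for $g$ is at most $\max\{\chi,\ln\beta-\chi\}$. By (D), at most one exponent is positive. Ruelle's inequality~\cite{Ruelle78} bounds the entropy by the sum of the positive exponents, so
\[
h(\nu_0)\le\max\{0,\ln\beta-\chi\}.
\]

The lift adds no entropy. Indeed, for fixed $x$ the fiber of $K$ lies in the ball of radius $H$ for the norm
\[
Y\mapsto\max_{0\le j<n}\|Dg^j(x)\,Y\,Dg^j(x)^{-1}\|
\]
on an $m^2$-dimensional space. By a volume count, it contains at most $(1+2H/\varepsilon)^{m^2}$ points that are $(n,\varepsilon)$-separated. This number does not depend on $n$, so every fiber has zero topological entropy. By the Ledrappier--Walters formula~\cite{LW77}, $h(\nu)-h(\nu_0)$ is at most the mean entropy of the fibers. Hence $h(\nu)=h(\nu_0)$.

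The variational principle~\cite{Walters82} states that $\mathcal P$ is the supremum of $h(\nu)+\int\ln J\,d\nu$ over ergodic $\nu$. We have shown that each such sum is at most $\max\{\chi,\ln\beta\}\le\ln s$. Thus $\mathcal P\le\ln s<-\ln(2q)$, which contradicts Eq.~\eqref{eq:lower}.
\end{proof}

\subsection{Dominated splitting}

Suppose that some $\xi\in K$ is regular with exponent $\chi\le\ln s$. Choose $y_l\in X$ with $(y_l,\Pi(y_l))\to\xi$, and take $\delta$ from Lemma~\ref{lem:alt}. By Lemmas~\ref{lem:long} and \ref{lem:exist}, some $y_k$ starts $\delta$-tracks over $\xi$ of every length. Lemma~\ref{lem:alt}(b) and Eq.~\eqref{eq:track} then give
\[
J(g^ny_k)\le2Q\,J(\hat g^n\xi)\qquad\text{for all }n\ge0 .
\]
Since $y_k\in X$, taking logarithmic averages yields
\[
0<N_0\lambda_1\le\ln(2Q)+\chi\le-\ln4,
\]
which is impossible. By Birkhoff's theorem, every ergodic measure on $K$ therefore has $\int\ln J>\ln s$.

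It follows that $a_n(\xi)\ge n\ln s$ for all $\xi\in K$ and all $n$ beyond a fixed value. Otherwise, the empirical measures of longer and longer violating segments would accumulate on an invariant measure with $\int\ln J\le\ln s$. One of its ergodic components would satisfy the same inequality.

For these $n$, iteration of Eq.~\eqref{eq:diss} gives
\[
\|Dg^n|_{\ker\Pi}\|\le\beta^ne^{-a_n}\le\min\{s^{5n},\,s^{4n}e^{a_n}\}.
\]
The Oseledec splitting is thus dominated on $X$ with uniform constants, and $F$ is uniformly contracted. A uniformly dominated splitting on an invariant set extends to a continuous one on its closure, with the same estimates~\cite[App.~B]{BDV05}. Since $X$ is dense in $\Lambda$, this proves (ii). Passing from $g$ back to $f$ changes only the constants.

From now on we identify $K$ with $\Lambda$. We use the strong stable manifold theorem~\cite{HPS77} in the following form. Under (ii), the points $x\in\Lambda$ have a continuous family of $C^1$ disks $D(x)$ of codimension one, tangent to $F(x)$ at $x$. These disks are mapped into one another by large iterates, and $|f^np-f^nx|\le C\omega_1^n|p-x|$ for $p\in D(x)$, with $\omega_1<1$. The leaves are tangent to the continuous field $E$. Hence, for $y\in X$ close to $x$, the arc $W_{r/2}(y)$ crosses $D(x)$ at a point that tends to $x$ as $y\to x$.

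\subsection{Uniform expansion}

Now let $\alpha=1$. Suppose that there is $x\in\Lambda$ with
\begin{equation}\label{eq:neutral}
a_n(x)\le0\qquad\text{for all }n\ge0 .
\end{equation}
We show that this is incompatible with the finiteness of $\mu$. Put $\lambda'=N_0\lambda_1/2$, and define
\begin{gather*}
\tau(z)=\inf\{n\ge1:a_n(z)>\ln(4q^2)\},\\
X_k=\{z\in X:a_n(g^{-n}z)\ge\lambda'n-k\ \text{ for all }n\ge0\}.
\end{gather*}

First, $\tau$ is $\mu$-integrable on each $X_k$. Consider the sets $g^n(X_k\cap\{\tau>n\})$ for $n\ge0$. The sum of their measures is $\int_{X_k}\tau\,d\mu$. If the sets with indices $n'<n$ meet, there is $z$ with $\tau(z)>n$ and $g^{n-n'}z\in X_k$. Then
\[
\lambda'(n-n')-k\le a_{n-n'}(z)\le\ln(4q^2).
\]
Each point thus belongs to a bounded number of these sets, and the sum is finite.

Second, for every $y\in X$ the set $X\cap W_r(y)$ is contained in one $X_k$. Indeed, $y$ belongs to some $X_k$ by (P1). The lengths of $g^{-n}W_r(y)$ are summable, so beyond a fixed time they are below $r$ and their sum is below $\eta$. On that part of the past, Lemma~\ref{lem:shape} and Eq.~\eqref{eq:dist} apply. Hence $|a_n(g^{-n}z)-a_n(g^{-n}y)|$ is bounded uniformly in $n\ge0$ and $z\in W_r(y)$. Together with (P2), this shows that
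\begin{equation}\label{eq:finite}
\int_{W_r(y)}\tau<\infty\qquad\text{for almost every }y .
\end{equation}

Choose such a $y$ very close to $x$, and let $p$ be the point where $W_{r/2}(y)$ crosses $D(x)$. We may assume that $|T(x,p)-1|\le1/4$ and $\sum_{j\ge0}|g^jp-g^jx|\le\eta$. Equations~\eqref{eq:dist} and \eqref{eq:neutral} give $a_n(p)\le\ln(2q)$ for all $n$.

For $0<t\le r/2$ we claim that
\[
a_n\le\ln(4q^2)\ \text{ on }W_t(p)\qquad\text{for }0\le n\le\eta/(4q^2t).
\]
If this holds for all $j<n$, then $|g^jz-g^jp|\le4q^2t$ for $z\in W_t(p)$ and $j<n$. The sum of these distances is at most $\eta$. Lemma~\ref{lem:shape} and Eq.~\eqref{eq:dist}, with $\alpha=1$, give $a_n(z)\le a_n(p)+\ln(2q)$. This proves the claim by induction.

Consequently, $\tau(z)\ge\eta/[4q^2d(z,p)]$ near $p$. This function is not integrable along the leaf, which contradicts Eq.~\eqref{eq:finite}.

Every $x\in\Lambda$ therefore has a time $n\ge1$ with $a_n(x)>0$. By compactness these times can be chosen bounded, with $a_n(x)$ bounded below by a positive constant. Concatenating such segments shows that $E$ is uniformly expanded. Thus $\Lambda$ is uniformly hyperbolic.

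Local unstable manifolds of a hyperbolic set depend continuously on the point. They lie in $\Lambda$ for the dense set of points $X$, and hence for all points of $\Lambda$. So $\Lambda$ has a local product structure. By shadowing, every backward orbit that stays near $\Lambda$ lies on an unstable manifold of $\Lambda$, and thus in $\Lambda$. This makes $\Lambda$ an attractor. It is transitive because it is the support of an ergodic measure. The proof of the theorem is complete.

\section{Examples}\label{sec:examples}

\subsection{Solenoid with a transverse direction}

Without (D) the test can give a wrong answer, even for an analytic volume-contracting map. The mechanism is the transverse instability known from riddled basins~\cite{AYYK92}. For $0<a<1$ consider the circle map
\[
S(z)=z\,\frac{z+a}{1+az},\qquad |S'(z)|=1+\frac{1-a^2}{|1+az|^2}\qquad(|z|=1).
\]
It is expanding, has degree two, and preserves Lebesgue measure. Its Lyapunov exponent is $\lambda_1=\ln(1+\sqrt{1-a^2})$. Its weakest expansion, $b=2/(1+a)$, occurs at the fixed point $z=1$.

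Let $c(z)$ be a positive analytic function on the circle with $c(1)=b$ and with negative mean of $\ln c$. For small $\varepsilon>0$ define
\begin{equation}\label{eq:sol}
f(z,w,y)=\bigl(S(z),\;z+\varepsilon w,\;c(z)\,y\bigr),\qquad w\in\mathbb C,\ |w|<2,\quad y\in\mathbb R .
\end{equation}
In the invariant subspace $y=0$ this is a Smale--Williams solenoid. Its SRB measure $\mu$ is also an SRB measure of the full map, because the exponent in the $y$ direction is negative. The space $F$ is $\{\delta z=0\}$, and $E$ lies in the invariant cone $\{\delta y=0,\ |\delta w|\le2|\delta z|\}$. Hence $|P_{11}|\ge1/\sqrt5$, and the test is passed.

However, the support of $\mu$ contains the fixed point $(1,(1-\varepsilon)^{-1},0)$, whose multipliers are $b,b,\varepsilon,\varepsilon$. The double leading multiplier rules out (ii). It also rules out hyperbolicity, since this point has two unstable directions and is a limit of points with one.

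Two choices of $c$ show how little room there is in (D).

First take $c=b^2/|S'|$, with $a$ close to $1$ so that $2\ln b<\lambda_1$, and take $\varepsilon\le1/\max|S'|$. Every ergodic measure on $\Lambda$ then has the sum of its two largest exponents equal to $2\ln b$. As $a\to1$, the ratio $2\ln b/\lambda_1$ tends to zero. Thus the test can fail when the growth rate of areas is an arbitrarily small fraction of $\lambda_1$.

Second, take $c=b\exp[-k(1-\operatorname{Re}z)]$ with $k$ large and $\varepsilon$ small. Now $\lambda_1+\lambda_2$ is as negative as we wish for $\mu$ itself. So (D) cannot be replaced by a condition on the Lyapunov exponents of the typical trajectory.

\subsection{Solenoid with intermittency}

Fix $\alpha<1$. Omit the variable $y$ in Eq.~\eqref{eq:sol}, and replace $S$ by an intermittent $C^{1+\alpha}$ circle map of degree two. This map is smooth and expanding except at one neutral fixed point, near which it is $x\mapsto x+x|x|^\alpha$ in an angular coordinate. The resulting solenoid carries an ergodic SRB probability measure supported on the whole solenoid, as in the construction of Alves and Pinheiro~\cite{AP08}.

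For small $\varepsilon$, (D) holds and the same cone gives $|P_{11}|\ge1/\sqrt5$. The fixed point has a multiplier equal to one, so (iii) fails. The exponent $\alpha=1$ in the last part of the theorem is therefore optimal.

\subsection{H\'enon map}

The theorem can also be used in the opposite direction, to prove that small angles must occur.

\begin{corollary}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of $\mathbb R^2$ with $\sup|\det Df|<1$. Then every ergodic SRB measure with compact support satisfies $\essinf|P_{11}|=0$.
\end{corollary}

\begin{proof}
Suppose not. Then (ii) holds, and we can use an index argument of the kind behind Plykin's theorem on planar attractors~\cite{Plykin74}. Extend $E$ to a continuous line field on an open neighborhood $V$ of $\Lambda$.

A leaf has infinite length and lies in the compact set $\Lambda$, so it accumulates at some $x\in\Lambda$. It therefore crosses a short piece of $D(x)$ transversally at least twice. The leaf arc between two consecutive crossings, together with the stable segment between them, forms a Jordan curve $\Gamma$.

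For large $n$, the curve $f^n\Gamma$ consists of a leaf arc and a very short segment transverse to $E$. It lies in $V$, at a distance from the complement of $V$ that is bounded below. Along this curve the tangent turns by $2\pi$, counting the two corners. Its angle relative to $E$ changes in total by $-\pi$, $0$ or $\pi$, because it is tangent to $E$ on one piece and never tangent on the other. Hence $E$ makes a nonzero turn along $f^n\Gamma$.

The domain bounded by $f^n\Gamma$ must then contain a point outside $V$, and with it a disk of fixed radius. But this domain is the $n$th image of the domain bounded by $\Gamma$, so its area tends to zero. This is a contradiction.
\end{proof}

The corollary covers the H\'enon map $(x_1,x_2)\mapsto(a-x_1^2-bx_2,\;x_1)$ for all $a$ and all $0<|b|<1$. Whenever it has an SRB measure, every neighborhood of zero angle is visited with positive frequency along a typical trajectory. For the strongly dissipative parameters of Refs.~\cite{BY93,WY01}, tangencies are known from the construction of the attractor. The corollary needs no restriction on the parameters, but it does not assert that an SRB measure exists.

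\section{Conclusion}\label{sec:concl}

We have shown that the angle test of Ref.~\cite{KP12} is a necessary and sufficient criterion of uniform hyperbolicity for SRB measures of $C^2$ maps that contract areas on the support. One forward and one backward Lyapunov vector along a typical trajectory thus decide a property of all orbits in the support. The result holds in every dimension and for each individual map. With only H\"older derivatives, the same test detects exactly a dominated splitting with a uniformly contracting hyperplane.

The examples show that area contraction has to be checked separately, and that the Lyapunov exponents of the typical trajectory do not suffice for this. For planar maps it is enough to bound the Jacobian determinant.

Two limitations remain. The theorem concerns the exact infimum of the angle, and it does not say how long a finite computation must be to reveal a small angle. Also, assumption (D) allows only one positive exponent. Whether some analog holds with several positive exponents is not settled here.

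\end{document}
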